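\documentclass[aps,pra,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\br}{{\bf r}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bfm}{{\bf m}}
\newcommand{\be}{{\bf e}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bc}{{\bf c}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\title{Exact spin textures in dipolar condensates at the collapse threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the ground states of a trapped Bose-Einstein condensate with freely orientable dipoles, for strong interactions close to the collapse threshold $g_d/g=3/4\pi$. The main tool is an identity that writes the one-body energy of an arbitrary flux-closed texture as a sum of squares. For the semiclassical model in any oblate trap, we prove that the spin vortex is the exact ground state, unique up to spin reversal. For the full spinor model with any $F\geq2$, the ground states converge to a current-free spin vortex whose density is $\rho^{\sqrt{2F}}$ times a Gaussian, $\rho$ being the distance from the trap axis. Neither an ansatz nor a symmetry is assumed. The axial vortex loses its optimality precisely at spherical geometry. In every prolate trap, we give an explicit condition under which a semiclassical state with the symmetry of the spin helix lies below all flare and spin vortex states.
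\end{abstract}

\maketitle

\section{Introduction}

A ferromagnet lowers its dipolar energy by closing its magnetic flux. In a gaseous Bose-Einstein condensate, the density takes part in this process together with the direction of the spins, so that the texture and the shape of the cloud must be found simultaneously~\cite{Lahaye,StamperKurn}. The very low magnetic fields at which the spins become free have been reached in experiments~\cite{Pasquiou,Matsui}.

The zero-field ground states were first computed for spin $F=1$~\cite{Yi,Kawaguchi} and for classical spins~\cite{Takahashi}. Huhtam\"aki {\it et al.}~\cite{Huhtamaki} mapped the phase diagram of the semiclassical model numerically. They found flare and spin vortex states in a pancake-shaped trap, and collapse when the ratio of the dipolar and contact couplings reaches $g_d/g\approx0.24$. In cigar-shaped traps they discovered a spin helix, which was the ground state only for moderate elongation. They suggested that the textures are largely independent of $F$. Helices were subsequently computed for $F=1$ in an infinite cylinder~\cite{Kuopanportti}.

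More recently, Li and Saito~\cite{Li} and Yan {\it et al.}~\cite{Yan} have studied self-bound spin vortices, numerically and with a variational density given by a power of the radius times a Gaussian. Such calculations bound the ground-state energy from above, but cannot exclude textures that were not tried. Existence and uniqueness of the ground state are known for a polarized dipolar gas~\cite{Bao}, where the energy is convex in the density. For free spins this convexity is lost, and we are not aware of a proof that any of the reported textures is a global minimum.

Here we derive a sharp lower bound valid for all flux-closed textures and all $F\geq2$. It yields the ground state of an oblate condensate near the collapse threshold, including its dependence on $F$. A second inequality shows that the symmetry of the helix is favored in arbitrarily elongated traps.

The semiclassical and spinor models are set up in Sec.~II. In Sec.~III we derive the lower bound and then treat pancake- and cigar-shaped traps in turn. Section~IV summarizes the results and their limitations.

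\section{Model}

We use the trap units of Ref.~\cite{Huhtamaki}, in which
\begin{equation}
\hat h=-\tfrac12\nabla^2+\tfrac12|\Omega\br|^2,\qquad \Omega={\rm diag}(1,1,\lambda),
\end{equation}
and the density $n$ is normalized to unity. Cylindrical coordinates are denoted by $(\rho,\varphi,z)$. The ground state of $\hat h$ is $\phi_0=(\lambda/\pi^3)^{1/4}e^{-(\rho^2+\lambda z^2)/2}$, with energy $1+\lambda/2$. We write $\|\cdot\|$ for the $L^2$ norm. Order parameters belong to the space $X$ with norm $\|\psi\|_X^2=\langle\psi,\hat h\psi\rangle$, which is compactly embedded in $L^2\cap L^4$.

In the semiclassical model, $\psi$ is a real three-component vector, $n=|\psi|^2$, and the magnetization is $\bM=|\psi|\psi$. The contact energy is $\frac g2\int n^2d\br$. The dipolar kernel has the Fourier transform $\frac{4\pi}{3}(3k_ik_j/k^2-\delta_{ij})$, and hence the dipolar energy is
\begin{equation}
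E_{\rm dip}=2\pi g_d\|\hat\Lambda\bM\|^2-\frac{2\pi}{3}g_d\|\bM\|^2,
\end{equation}
where $g_d>0$ and $\hat\Lambda$ is the orthogonal projection onto gradient fields. The total energy becomes
\begin{equation}
\label{Etot}
E_{\rm tot}=\langle\psi,\hat h\psi\rangle+\frac{g_e}{2}\int n^2d\br+2\pi g_d\|\hat\Lambda\bM\|^2,
\end{equation}
with the effective coupling
\begin{equation}
g_e=g-\frac{4\pi}{3}g_d .
\end{equation}
We call a texture {\it flux-closed} if $\nabla\cdot\bM=0$, or equivalently $\hat\Lambda\bM=0$.

In the spinor model with integer $F\geq1$, the order parameter $\Psi$ has $2F+1$ complex components, $n=|\Psi|^2$, and $\bM=\Psi^\dagger\hat{\bf F}\Psi/F$. Here $|\bM|\leq n$, with equality for fully polarized spinors. The contact energy density is $\frac12\sum_Sg_Sw_S$, where $w_S$ is the squared norm of the part of $\Psi\otimes\Psi$ with total spin $S=0,2,\dots,2F$. We set $g=g_{2F}$ and assume throughout that
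\begin{equation}
\label{gS}
g_S\geq g-6g_d/F\quad\mbox{for all }S.
\end{equation}
This includes spin-independent interactions, and all cases in which $g_{2F}$ is the smallest coupling. The energy is then given by Eq.~(\ref{Etot}), with $\Psi$ in place of $\psi$, plus the integral of
\begin{equation}
W=\frac12\sum_S(g_S-g)w_S+\frac{2\pi}{3}g_d\,(n^2-|\bM|^2).
\end{equation}
The eigenvalues of $\hat{\bf F}_1\cdot\hat{\bf F}_2$ give $F^2(n^2-|\bM|^2)\geq(4F-1)\sum_{S<2F}w_S$. Thus $W$ vanishes for fully polarized spinors, and Eq.~(\ref{gS}) implies
\begin{equation}
\label{W}
W\geq g_d\,(n^2-|\bM|^2).
\end{equation}

For a fully polarized field, let $f=\sqrt n$, $\bfm=\bM/n$, and $\Psi=f\zeta$. A transverse spin component has variance $F/2$ in the state $\zeta$, which gives the standard decomposition (see, e.g., Refs.~\cite{Lamacraft,Kudo})
\begin{equation}
|\nabla\Psi|^2=|\nabla f|^2+\frac F2f^2|\nabla\bfm|^2+f^2|{\bf v}|^2,
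\end{equation}
where ${\bf v}=-i\zeta^\dagger\nabla\zeta$ is the superfluid velocity. The real vector $\psi=f\bfm$ is a Lipschitz function of $\Psi$ and therefore belongs to $X$. With $\nu=\sqrt{F/2}$ we obtain
\begin{gather}
\label{onebody}
\langle\Psi,\hat h\Psi\rangle=E_\nu[\psi]+\frac12\int n|{\bf v}|^2d\br,\\
E_\nu=\frac12\int\left(|\nabla f|^2+\nu^2f^2|\nabla\bfm|^2+|\Omega\br|^2f^2\right)d\br .
\end{gather}
The semiclassical model has $\langle\psi,\hat h\psi\rangle=E_1[\psi]$. Its spin stiffness is thus that of $F=2$, rather than that of $F\to\infty$.

The state of main interest is the axial spin vortex
\begin{equation}
\label{vortex}
\psi=f_\nu\be_\varphi,\qquad f_\nu=\frac{\rho^\nu\phi_0}{\sqrt{\Gamma(1+\nu)}} .
\end{equation}
It is flux-closed and has $E_\nu=1+\nu+\lambda/2$. Its spinor form $f_\nu e^{-i\hat F_z\varphi}|y\rangle$, with $|y\rangle$ fully polarized along $y$, has ${\bf v}=0$. It belongs to the variational family of Refs.~\cite{Li,Yan}.

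In both models, a ground state exists if and only if $g_e\geq0$, that is, $g_d/g\leq3/4\pi=0.2387\ldots$ Indeed, for $g_e\geq0$ all terms of the energy are nonnegative and the interaction terms are continuous in $L^4$, so that compactness yields a minimizer. For $g_e<0$, shrinking the state (\ref{vortex}) to a size $\ell$ costs a kinetic energy $\propto\ell^{-2}$ and gains an interaction energy $\propto\ell^{-3}$. This is the familiar threshold of the polarized gas~\cite{Bao}, as observed numerically in Ref.~\cite{Yi}. We now ask which texture is selected when the couplings $g$ and $g_d$ are large and lie close to this threshold.

\section{Results}

\subsection{Energy of flux-closed textures}

{\it For $\nu\geq1$, every normalized $\psi\in X$ with $\nabla\cdot(|\psi|\psi)=0$ satisfies}
\begin{equation}
\label{bound}
E_\nu[\psi]\geq1+\nu+\frac\lambda2+\nu(\lambda-1)\int\psi_z^2\,d\br .
\end{equation}
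{\it For $\lambda\geq1$, the minimum of $E_\nu$ over flux-closed textures is therefore $1+\nu+\lambda/2$. For $\lambda>1$, it is attained only by $\pm f_\nu\be_\varphi$.}

To prove this, let $A_{ij}=\partial_j\psi_i$. Where $f>0$, introduce the projector $\Pi=1-\bfm\bfm^T$ and decompose
\begin{equation}
A=\bfm(\nabla f)^T+\bp\,\bfm^T+s,
\end{equation}
with $\bp=\Pi A\bfm$ and $s=\Pi A\Pi$. The vector $\bp=f(\bfm\cdot\nabla)\bfm$ measures the curvature of the flux lines. We denote the symmetric and antisymmetric parts of $s$ by $s_\pm$, and put $d=\bfm\cdot\nabla f$. On the set $f=0$, both $A$ and $\nabla f$ vanish almost everywhere, and we set $\bp$, $s$, and $d$ to zero. No regularity of the vortex cores is needed. Direct multiplication gives
\begin{align}
f^2|\nabla\bfm|^2&=|\bp|^2+|s|^2,\\
\tr A&=d+\tr s,\\
\tr (A^2)&=d^2+2\bp\cdot\nabla f+\tr (s^2),
\end{align}
where $|s|^2=|s_+|^2+|s_-|^2$ and $\tr(s^2)=|s_+|^2-|s_-|^2$.

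Since $\nabla\cdot\bM=f(\tr A+d)$, flux closure means that
\begin{equation}
\label{closure}
\tr A=-d,\qquad \tr s=-2d .
\end{equation}
This has two consequences. First, every square-integrable field with square-integrable gradient obeys $\int(\tr A)^2d\br=\int\tr(A^2)d\br$, as is seen by Fourier transformation. By Eq.~(\ref{closure}) the terms $d^2$ cancel, leaving
\begin{equation}
\label{null}
\int\left[2\bp\cdot\nabla f+\tr(s^2)\right]d\br=0 .
\end{equation}
Second,
\begin{equation}
\sum_j\partial_j(\psi_i\psi_j)=f\,(A\bfm+\bfm\tr A)_i=fp_i .
\end{equation}
Since $|\br||\psi||A|$ is integrable, we may integrate by parts to find
\begin{equation}
\label{cross}
\int f\,\Omega\br\cdot(\nabla f+\nu\bp)\,d\br=-\frac{\tr\Omega}{2}-\nu\int\psi\cdot\Omega\psi\,d\br .
\end{equation}

Now expand $\|\nabla f+\nu\bp+f\Omega\br\|^2$ and eliminate the cross terms by Eqs.~(\ref{null}) and (\ref{cross}). The result is
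\begin{align}
\label{identity}
E_\nu={}&\frac{\tr\Omega}{2}+\nu\int\psi\cdot\Omega\psi\,d\br\nonumber\\
&+\frac12\|\nabla f+\nu\bp+f\Omega\br\|^2\nonumber\\
&+\frac{\nu(\nu+1)}{2}\|s_+\|^2+\frac{\nu(\nu-1)}{2}\|s_-\|^2 .
\end{align}
The first line equals the right-hand side of Eq.~(\ref{bound}), and the other terms are nonnegative for $\nu\geq1$.

Suppose that $\lambda>1$ and $E_\nu=1+\nu+\lambda/2$. Then $\psi_z=0$, $s_+=0$, and
\begin{equation}
\label{firstorder}
\nabla f+\nu\bp+f\Omega\br=0 .
\end{equation}
Equation (\ref{closure}) gives $d=0$, so the component of Eq.~(\ref{firstorder}) along $\bfm$ reads $\psi\cdot\Omega\br=0$. Together with $\psi_z=0$, this implies $\psi=u\be_\varphi$ with $|u|=f$, and consequently $\bp=-f\be_\rho/\rho$. Equation (\ref{firstorder}) now states that $f/f_\nu$ has zero gradient on the connected set $\rho>0$. Hence $f=f_\nu$. The sign $u/f$ is weakly differentiable there and must be constant, which completes the proof.

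The integral relation behind Eq.~(\ref{null}) is the one used to prove Korn's first inequality, and the completion of squares is in the spirit of Bogomolny~\cite{Bogomolny}. For $\nu=\lambda=1$, optimizing Eq.~(\ref{bound}) over dilations gives $\|\nabla\psi\|\,\||\br|\psi\|\geq\frac52\|\psi\|^2$. Hamamoto~\cite{Hamamoto} obtained the same constant under the linear constraint $\nabla\cdot\psi=0$, answering a question of Maz'ya whose planar case was settled in Ref.~\cite{Cazacu}. Those results cover neither the nonlinear constraint $\nabla\cdot(|\psi|\psi)=0$ nor $\nu\neq1$.

\subsection{Ground states in pancake-shaped traps}

We begin with the limit of strong interactions. {\it Let $F\geq2$ and $\lambda\geq1$, and let $g_d\to\infty$ and $g_e\to0$ with $g_e\geq0$. The ground-state energy of the spinor model then tends to}
\begin{equation}
\label{Elimit}
1+\frac\lambda2+\sqrt{\frac F2}.
\end{equation}
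{\it For $\lambda>1$, the ground states converge in $X$ to the spin vortex (\ref{vortex}), up to a global phase and spin reversal. In particular,}
\begin{equation}
\label{nlimit}
n\to\frac{\sqrt\lambda\;\rho^{\sqrt{2F}}\,e^{-\rho^2-\lambda z^2}}{\pi^{3/2}\,\Gamma(1+\sqrt{F/2})},
\end{equation}
{\it and the limiting state carries no mass current. The same holds for the semiclassical model, with $F$ replaced by $2$ in these formulas.}

Indeed, the trial state (\ref{vortex}) bounds the ground-state energy by $1+\nu+\lambda/2+O(g_e)$. The ground states are thus bounded in $X$, and any sequence of them has a subsequence converging weakly in $X$ and strongly in $L^2\cap L^4$. The limit $\Psi$ is normalized. Because $g_d\to\infty$, Eqs.~(\ref{Etot}) and (\ref{W}) force it to be flux-closed and fully polarized. By lower semicontinuity, $\langle\Psi,\hat h\Psi\rangle\leq1+\nu+\lambda/2$, and Eqs.~(\ref{onebody}) and (\ref{bound}) give the reverse inequality. Hence the energies and the $X$ norms converge, so the convergence is strong. For $\lambda>1$, equality requires $\psi=\pm f_\nu\be_\varphi$ and ${\bf v}=0$, which fixes $\Psi$ as stated. The semiclassical case is identical, with $W$ and ${\bf v}$ absent.

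The direction of the spins is thus the same for all $F\geq2$, whereas the density is not. It peaks on a ring of radius $(F/2)^{1/4}$.

In the semiclassical model, the conclusion is exact already at finite coupling. For $\psi=u(\rho,z)\be_\varphi$, the last term of Eq.~(\ref{Etot}) and its first variation vanish, and the Gross-Pitaevskii equation reduces to
\begin{equation}
\label{GP}
\left(\hat h+\frac{1}{2\rho^2}+g_eu^2\right)u=\mu u .
\end{equation}
At $g_e=0$ the lowest solution gives $\psi_0=\rho\phi_0\be_\varphi$, with the simple eigenvalue $\mu_0=2+\lambda/2$. The implicit function theorem continues it to normalized stationary states $\psi_v$ for small $|g_e|$, with $\|\psi_v-\psi_0\|_X$ and $\mu-\mu_0$ of order $|g_e|$.

{\it For each $\lambda>1$ there are constants $\gamma,G>0$ such that, for $g_d\geq G$ and $0\leq g_e\leq\gamma$, the only ground states are $\pm\psi_v$. On the threshold $g_d/g=3/4\pi$ they are}
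\begin{equation}
\label{exact}
\pm\psi_0=\pm\left(\frac{\lambda}{\pi^3}\right)^{1/4}(-y,x,0)\,e^{-(\rho^2+\lambda z^2)/2}.
\end{equation}
{\it For $g_d\geq G$ and $-\gamma\leq g_e<0$, the states $\pm\psi_v$ remain strict local minima.}

We prove this by showing that $\psi_v$ is a strict minimum in a neighborhood whose size does not depend on $g_d$. Let $Q(\xi)=\langle\xi,(\hat h-\mu_0)\xi\rangle$, and let
\begin{equation}
\hat B\xi=\rho\phi_0\left[\xi+(\xi\cdot\be_\varphi)\be_\varphi\right]
\end{equation}
be the first-order change of $\bM$ under $\psi_0\to\psi_0+\xi$. The first step is to show that
\begin{equation}
\label{nondeg}
Q(\xi)>0\quad\mbox{if }\nabla\cdot\hat B\xi=0,\ \ \xi\perp\psi_0,\ \ \xi\neq0 .
\end{equation}
Both $\hat h$ and $\hat B$ commute with $\br\to-\br$, so the even and odd parts of $\xi$ can be treated separately.

For even $\xi$, write $\xi=\bc\phi_0+\xi'$ with each component of $\xi'$ orthogonal to $\phi_0$. The even excited levels of $\hat h$ lie at or above $\mu_0+1$, whence $Q(\xi)\geq\|\xi'\|^2-|\bc|^2$. It suffices to consider $\bc\neq0$. An integrable divergence-free field has zero integral. With $\be=\bc/|\bc|$ and $Y=\hat B\be$, this gives $\langle Y,\xi\rangle=0$. Setting $t=e_x^2+e_y^2$, we have
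\begin{equation}
y_0\equiv\langle Y,\be\phi_0\rangle=\frac{\sqrt\pi}{2}\left(1+\frac t2\right),\quad\|Y\|^2=1+\frac{3t}{2},
\end{equation}
so that $\|Y\|^2<2y_0^2$. The Cauchy-Schwarz inequality gives $|\bc|y_0\leq(\|Y\|^2-y_0^2)^{1/2}\|\xi'\|$. Hence $|\bc|<\|\xi'\|$ and $Q(\xi)>0$.

For odd $\xi$ we have $Q(\xi)\geq0$. Since $\lambda>1$, equality requires $\xi=(x\bc_1+y\bc_2)\phi_0$. Then $\hat B\xi=\phi_0^2\,{\bf b}(x,y)$, with ${\bf b}$ homogeneous of degree two, and the constraint reads
\begin{equation}
\nabla\cdot{\bf b}-2\rho b_\rho-2\lambda zb_z=0 .
\end{equation}
Only the last term depends on $z$, and the first two have different degrees. Thus $b_z=b_\rho=0$, so $\xi$ is azimuthal and therefore proportional to $\psi_0$. This proves Eq.~(\ref{nondeg}).

It follows that there are $K,c>0$ such that
\begin{equation}
\label{coercive}
Q(\xi)+K\|\hat\Lambda\hat B\xi\|^2+K\langle\psi_0,\xi\rangle^2\geq c\|\xi\|_X^2
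\end{equation}
for all $\xi\in X$. Otherwise, we could choose $\xi_j$ with $\|\xi_j\|_X=1$ violating this inequality for $K=j$ and $c=1/j$. Because $Q(\xi_j)=1-\mu_0\|\xi_j\|^2$, compactness would give a nonzero weak limit $\xi$ with $Q(\xi)\leq0$, $\hat\Lambda\hat B\xi=0$, and $\xi\perp\psi_0$, contrary to Eq.~(\ref{nondeg}).

Now let $\psi=\psi_v+\xi$ be normalized, and put $n_v=|\psi_v|^2$. Equations (\ref{Etot}) and (\ref{GP}) give exactly
\begin{align}
E_{\rm tot}[\psi]-E_{\rm tot}[\psi_v]={}&\langle\xi,(\hat h+g_en_v-\mu)\xi\rangle\nonumber\\
&+\frac{g_e}{2}\|n-n_v\|^2\nonumber\\
&+2\pi g_d\|\hat\Lambda\bM\|^2 .
\end{align}
For small $\delta=|g_e|+\|\xi\|_X$, the first two terms sum to $Q(\xi)+O(\delta\|\xi\|_X^2)$. The map $\psi\mapsto|\psi|\psi$ has a Lipschitz derivative, and $\psi_v$ is flux-closed. Therefore $\hat\Lambda\bM=\hat\Lambda\hat B\xi+O(\delta\|\xi\|_X)$ in $L^2$. For $\pi g_d\geq K$, the last term is thus at least
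\begin{equation}
2K\|\hat\Lambda\bM\|^2\geq K\|\hat\Lambda\hat B\xi\|^2-O(\delta^2\|\xi\|_X^2).
\end{equation}
Normalization gives $\langle\psi_0,\xi\rangle=O(\delta\|\xi\|_X)$. By Eq.~(\ref{coercive}),
\begin{equation}
E_{\rm tot}[\psi]-E_{\rm tot}[\psi_v]\geq(c-C\delta)\|\xi\|_X^2,
\end{equation}
with $C$ independent of $g_d$. This proves strict local minimality for either sign of $g_e$. For $g_e\geq0$, the limit established above places every ground state in this neighborhood of $\psi_v$ or $-\psi_v$, once $G$ is large and $\gamma$ is small. It must then coincide with one of them.

Equation (\ref{GP}) also accounts for the drift of the collapse point reported in Ref.~\cite{Huhtamaki}. The scaling criterion used there keeps the state azimuthal, so it depends on the couplings only through $g_e$. If it is met at $g_e=-\gamma_c(\lambda)$, the collapse line is
\begin{equation}
\frac{g_d}{g}=\frac{3}{4\pi}\left(1+\frac{\gamma_c}{g}\right).
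\end{equation}
The published value $0.274$ for $g=10^2$ and $\lambda=10$ corresponds to $\gamma_c\approx15$. The formula then gives $0.242$ and $0.239$ for $g=10^3$ and $10^4$, to be compared with the published extrapolations $0.243$ and $0.240$.

\subsection{Ground states in cigar-shaped traps}

For $\lambda<1$, the last term of Eq.~(\ref{bound}) favors axial magnetization. Guided by the $S$ state of Ref.~\cite{Yi} and by the relation between the helix and the vortex in a spherical trap~\cite{Huhtamaki}, consider a spin vortex whose axis is along $y$:
\begin{equation}
\label{transverse}
\psi_\perp\propto R^{\nu-1}e^{-(\beta R^2+y^2)/2}\,(z,0,-x),
\end{equation}
where $R^2=x^2+z^2$ and $\beta^2=(1+\lambda^2)/2$. This state is flux-closed, and its spinor form is fully polarized and current-free. Averaging over the angle about its axis replaces $x^2+\lambda^2z^2$ by $\beta^2R^2$, and hence
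\begin{equation}
\label{Eperp}
E_\nu[\psi_\perp]=(1+\nu)\sqrt{\frac{1+\lambda^2}{2}}+\frac12 .
\end{equation}
The difference between this and $1+\nu+\lambda/2$ is convex in $\lambda$, vanishes at $\lambda=1$, and is negative at $\lambda=0$ for $\nu\geq1$. It is therefore negative for all $\lambda<1$. Thus, {\it for every $F\geq2$, the axial spin vortex attains the limiting ground-state energy if and only if $\lambda\geq1$.}

In the semiclassical model, we can exclude a whole symmetry class at finite coupling. Let $\hat P_z$ reverse the signs of $x$ and $y$. The flare and spin vortex states, with filled or empty cores, satisfy~\cite{Huhtamaki}
\begin{equation}
\label{classV}
\hat P_zM_{x,y}=-M_{x,y},\qquad\hat P_zM_z=M_z,
\end{equation}
as does every axially symmetric texture. The spin helix and the state (\ref{transverse}) satisfy
\begin{equation}
\label{classH}
\hat P_zM_{x,y}=M_{x,y},\qquad\hat P_zM_z=-M_z .
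\end{equation}
Define
\begin{equation}
\Delta=\frac{3+\lambda}{2}-\sqrt{2+2\lambda^2},\qquad\epsilon=8(\lambda^3g_d)^{-2/5},
\end{equation}
and note that $\Delta>0$ for $\lambda<1$, by the preceding paragraph.

{\it For $0<\lambda<1$ and $g_e\geq0$, the lowest energies $E_{\rm V}$ and $E_{\rm H}$ in the classes (\ref{classV}) and (\ref{classH}) obey}
\begin{equation}
\label{gap}
E_{\rm V}-E_{\rm H}\geq\Delta-\epsilon-\frac{g_e}{62}.
\end{equation}
{\it Whenever the right-hand side is positive, no flare state, axial spin vortex, or other axially symmetric texture is a ground state.}

The upper bound on $E_{\rm H}$ comes from $\psi_\perp$ with $\nu=1$. Its density has $\frac12\int n^2d\br=\beta/(8\pi\sqrt{2\pi})<1/62$, and so
\begin{equation}
\label{upper}
E_{\rm H}\leq2+\frac\lambda2-\Delta+\frac{g_e}{62}.
\end{equation}

For the lower bound, let $\psi$ be any state with $\hat P_zn=n$, and let $\overline\bM(z)=\int\bM\,dxdy$. In a plane of fixed $z$, consider
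\begin{equation}
q[u]=\int\left(\tfrac12|\nabla_{xy}u|^2+\tfrac12\rho^2|u|^2-2|u|^2\right)dxdy .
\end{equation}
We claim that $q[\psi]\geq-|\overline\bM(z)|$ for almost every $z$. The planar oscillator has a ground state $\phi_\perp$ of energy $1$, odd levels starting at $2$, and even excited levels starting at $3$. For a scalar function $u$, it follows that
\begin{equation}
\label{levels}
q[u]\geq\|u'\|^2-u_0^2 .
\end{equation}
Here $u_0=\langle\phi_\perp,u\rangle$, the function $u'$ is the even part of $u-u_0\phi_\perp$, and norms and inner products refer to the plane.

Suppose that $q[\psi]=-\eta<0$, and choose a unit vector $\be$ along $\langle\phi_\perp,\psi\rangle$. The components of $\psi$ perpendicular to $\be$ are orthogonal to $\phi_\perp$ and have $q\geq0$. Hence $u=\be\cdot\psi$ satisfies $q[u]\leq-\eta$. Also $q[f]\leq-\eta$, since $|\nabla_{xy}f|\leq|\nabla_{xy}\psi|$. As $f$ is even, Eq.~(\ref{levels}) yields
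\begin{align}
|\be\cdot\overline\bM|&=|f_0u_0+\langle f',u'\rangle|\nonumber\\
&\geq\sqrt{(\eta+\|f'\|^2)(\eta+\|u'\|^2)}-\|f'\|\|u'\|\nonumber\\
&\geq\eta,
\end{align}
which proves the claim. The axial part of $\hat h$ contributes at least $\lambda/2$, and therefore
\begin{equation}
\label{slice}
\langle\psi,\hat h\psi\rangle\geq2+\frac\lambda2-\int|\overline\bM(z)|\,dz .
\end{equation}

The axial flux $\overline M_z$ is controlled by the dipolar energy. Let $\sigma(z)$ be its sign. For $L>0$, define
\begin{equation}
\chi(\br)=\left(1-\frac{|\br|^2}{L^2}\right)\int_0^z\sigma(z')\,dz'
\end{equation}
for $|\br|<L$, and $\chi=0$ elsewhere. Then $|\nabla\chi-\sigma\be_z|\leq3|\br|^2/L^2$ almost everywhere. Inside the ball, $|\nabla\chi|\leq1+|\br|^2/L^2$, which gives $\|\nabla\chi\|^2\leq4\pi L^3$. Consequently,
\begin{align}
\label{flux}
\int|\overline M_z|\,dz&\leq\|\hat\Lambda\bM\|\,\|\nabla\chi\|+\frac{3\langle|\br|^2\rangle}{L^2}\nonumber\\
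&\leq2\pi g_d\|\hat\Lambda\bM\|^2+\frac{L^3}{2g_d}+\frac{3\langle|\br|^2\rangle}{L^2},
\end{align}
where $\langle|\br|^2\rangle=\int|\br|^2n\,d\br$. If $E_{\rm tot}\leq2+\lambda/2$, the potential energy gives $\langle|\br|^2\rangle\leq5/\lambda^2$. With $L^5=20g_d/\lambda^2$, the last two terms then sum to at most $25(20\lambda^3g_d)^{-2/5}<\epsilon$. Combining Eqs.~(\ref{Etot}), (\ref{slice}), and (\ref{flux}), we arrive at
\begin{equation}
\label{lower}
E_{\rm tot}\geq2+\frac\lambda2-\epsilon-\int|\overline\bM_{xy}(z)|\,dz,
\end{equation}
where $\overline\bM_{xy}$ is the transverse part of $\overline\bM$. This inequality is trivial if $E_{\rm tot}>2+\lambda/2$. In the class (\ref{classV}) the integral vanishes, and Eq.~(\ref{gap}) follows.

The minimum $E_{\rm H}$ is attained by compactness. The minimizer is a stationary state, because Eq.~(\ref{classH}) expresses invariance under a symmetry of the energy. By Eqs.~(\ref{upper}) and (\ref{lower}), it has
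\begin{equation}
\int|\overline\bM_{xy}|\,dz\geq\Delta-\epsilon-\frac{g_e}{62}.
\end{equation}
On the other hand, $\int\overline\bM_{xy}dz\to0$ as $g_d\to\infty$ at fixed $g_e$, since every limiting state is flux-closed. For $g_e<62\Delta$ and large $g_d$, the transverse magnetization per unit length is therefore nonzero and changes direction along the cloud, as it does in the helix.

The admissible range of $g_e$ can be enlarged in very elongated traps. At $\lambda=0$, Eq.~(\ref{Eperp}) gives $E_1=\sqrt2+1/2<1.92$. A cutoff at large $R$ preserves both this bound and flux closure. Place $J$ disjoint copies of the truncated state along the $z$ axis, each containing a fraction $1/J$ of the particles. The resulting state belongs to the class (\ref{classH}) and has $E_{\rm tot}\leq1.92+C(\lambda^2J^2+g_e/J)$, with an absolute constant $C$. Taking $J$ to be a small multiple of $1/\lambda$ gives $E_{\rm H}<1.95$ whenever $\lambda$ and $\lambda g_e$ are sufficiently small. Hence $E_{\rm H}<E_{\rm V}$ for $\epsilon\leq0.05$ and $g_e$ up to the order of $1/\lambda$.

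The constant in $\epsilon$ is crude. For $\lambda=0.5$, where $\Delta=0.169$, Eq.~(\ref{gap}) becomes useful only for $g_d$ of order $10^5$. The required coupling grows as $\lambda^{-3}$, so there is no conflict with the flare ground state found for $\lambda=0.1$ and $g=10^4$ in Ref.~\cite{Huhtamaki}. Equation (\ref{gap}) shows, however, that the dominance of the flare state up to the threshold in such traps does not persist at larger particle numbers.

\section{Summary and Conclusions}

We have solved the mean-field ground-state problem of an oblate, strongly interacting dipolar condensate at its collapse threshold. In the semiclassical model, the spin vortex is the exact ground state at finite coupling and remains metastable slightly beyond the threshold. In the spinor model with $F\geq2$, the limiting energy and density are given by Eqs.~(\ref{Elimit}) and (\ref{nlimit}). In this regime, the universality proposed in Ref.~\cite{Huhtamaki} holds for the threshold and for the direction of the spins, and the neglect of mass currents is justified. It does not hold for the density profile.

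For all $F\geq2$, the axial vortex ceases to be optimal exactly at $\lambda=1$. In the semiclassical model, the symmetry class of the helix lies below that of the flare and spin vortex states in every prolate trap, provided that the coupling is strong enough and close enough to the threshold.

Several questions remain open. The constants $\gamma$ and $G$ are not explicit, and we have not located the phase boundaries far from the threshold. For prolate traps, we have not determined the pitch of the helix or excluded a ground state of still lower symmetry. For $F=1$, the last term of Eq.~(\ref{identity}) has a negative coefficient, so the proof of the lower bound does not apply. Quantum fluctuations, which can bind droplets beyond the threshold~\cite{Li,Yan}, are not included in the models considered here.

\end{document}
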